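\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=$(\alph*)$, leftmargin=*}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\pv}[1]{\mathsf{#1}}
\newcommand{\h}{\pv H}
\newcommand{\V}{\pv V}
\newcommand{\W}{\pv W}
\newcommand{\R}{\pv R}
\newcommand{\LL}{\pv L}
\newcommand{\Sl}{\pv{Sl}}
\newcommand{\DRH}{\pv{DRH}}
\newcommand{\DOH}{\pv{DO}\cap\overline{\pv H}}
\newcommand{\malcev}{\mathbin{\text{\textcircled{\scriptsize$m$}}}}
\newcommand{\Req}{\mathrel{\mathcal R}}
\newcommand{\Leq}{\mathrel{\mathcal L}}
\newcommand{\Jeq}{\mathrel{\mathcal J}}
\newcommand{\iS}{\mathcal S}
\newcommand{\iT}{\mathcal T}

\begin{document}
\title[Complete reducibility of hierarchies of Mal'cev products]
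{Complete reducibility of $\DOH$ and of hierarchies of Mal'cev products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\h$ be a pseudovariety of groups and let $\sigma$ be an implicit signature made of the multiplication and of powers, at least one of them infinite. It is shown that $\DOH$ is completely $\sigma$-reducible if and only if $\h$ is. The same holds for every level of the Trotter--Weil hierarchy built over $\h$, one of which is $\DRH$. In particular, $\pv{DA}$ is completely $\kappa$-tame. More generally, complete $\sigma$-reducibility passes from $\h$ to the iterated Mal'cev products of $\pv K$, $\pv D$ and $\pv{LI}$ with $\W\vee\h$, for every locally finite pseudovariety $\W$. An example shows that the hypothesis on the signature cannot be dropped.
\end{abstract}
\maketitle

\section{Introduction}

The usual operators on pseudovarieties of semigroups do not preserve decidability of membership. This led Almeida and Steinberg \cite{AS} to the notion of tameness. Its main ingredient is \emph{reducibility}: a system of equations with rational constraints that can be solved modulo a pseudovariety should have a solution given by terms in a prescribed signature. When this holds for all finite systems, the pseudovariety is \emph{completely reducible}.

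For the canonical signature $\kappa$, this property is known for $\pv J$ \cite{unified}, for $\pv{Ab}$ \cite{AD}, and for $\R$ \cite{ACZ}. Almeida and Borlido \cite{AB} extended the last result by proving that $\DRH$ is completely $\kappa$-reducible if and only if the pseudovariety of groups $\h$ is.

For the two-sided counterparts of $\R$ and $\DRH$, which are $\pv{DA}$ and $\DOH$, the available results concern special systems. Almeida, Costa and Zeitoun \cite{pointlike} treated $x_1=\cdots=x_n$ and $x_1=\cdots=x_n=x_n^2$. They remarked that the proof of complete tameness of $\R$ should carry over to $\pv{DA}$, but that only part of this program had been completed \cite{Moura}. Between $\R$ and $\pv{DA}$ lies the hierarchy of Trotter and Weil \cite{TW,KW}. Kufleitner and W\"achter \cite{KWa} solved the word problem for $\omega$-terms over its levels and proved that its corners are reducible for the equation $x=y$. Place and Zeitoun \cite{PZ} and Place \cite{Place} solved the covering problem, which amounts to computing pointlike sets, for the unambiguous and deterministic polynomial closures of a finite class of languages. For signatures other than $\kappa$, Borlido \cite{Borlido} studied $\DRH$ with respect to pointlike, idempotent pointlike and graph equations.

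In this paper we deal with arbitrary finite systems. Let $\sigma$ consist of the multiplication and of powers, at least one of them infinite, and let $\W$ be a locally finite pseudovariety. We prove that, if $\h$ is completely $\sigma$-reducible, then so are all the pseudovarieties obtained from $\W\vee\h$ by iterating the operators $\pv K\malcev{\_}$, $\pv D\malcev{\_}$ and $\pv{LI}\malcev{\_}$, and so are their finite joins. For $\W=\Sl$ we also cover their intersections, and the converse holds (Theorem~\ref{t:main}). The theorem of \cite{AB} is the case of the signature $\kappa$ and the pseudovariety $\pv K\malcev(\Sl\vee\h)$. Among the new cases are $\pv{DA}$, $\DOH$, $\pv{DG}\cap\overline\h$, and the higher levels of the Trotter--Weil hierarchy. Decidability of systems of equations also passes from $\h$ to these pseudovarieties (Theorem~\ref{t:dec}). It follows, for instance, that $\DRH$ and $\DOH$ are completely tame for every decidable pseudovariety $\h$ of abelian groups, although they need not be completely $\kappa$-reducible.

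The proofs in \cite{ACZ,AB} adapt Makanin's boundary equations. Ours is closer to the pumping arguments of \cite{pointlike,Borlido}, and it borrows from \cite{AB} the device of carrying along equations to be solved modulo $\h$. The main new tool is a factorization of pseudowords whose factors are eventually unaffected by adding a prefix. In terms of these factors, an equation becomes a shift between two sequences, and all the variables can be pumped at the same time.

Section~\ref{s:def} fixes the notation, and Section~\ref{s:struct} collects the structural facts that we need. The factorization and the pumping argument are in Section~\ref{s:per}. Section~\ref{s:inter} describes equality modulo the intersection levels. In Section~\ref{s:simp} we simplify the systems to be considered. Section~\ref{s:main} contains the main theorem, its consequences, and a counterexample for general signatures.

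\section{General definitions and notation}\label{s:def}

Our general reference is \cite{livro}. For a semigroup $S$, the monoid $S^1$ is obtained by adjoining a new identity. We let $A$ be a finite alphabet and $F=(\overline\Omega_A\pv S)^1$ the free profinite monoid on $A$, whose elements are called \emph{pseudowords}. The content of $u$ is $c(u)$, and $F_B$ is the closed submonoid generated by $B\subseteq A$. The monoid $F$ is \emph{equidivisible} (see \cite{AC}): if $uv=u'v'$, then there is $t$ such that either $u'=ut$ and $v=tv'$, or $u=u't$ and $v'=tv$.

We write $u=_\V v$ if $u$ and $v$ have the same image in $(\overline\Omega_A\V)^1$. Green's relations and prefixes \emph{modulo $\V$} refer to the same monoid. The only exception is the fixed pseudovariety of groups $\h$: the relation $=_\h$ refers to the free pro-$\h$ group, so that $u^\omega=_\h1$.

The unary implicit operations are the powers $x^\alpha$, with $\alpha$ in the profinite completion of the positive integers. If $\alpha$ is infinite, that is, not an integer, then $x^\alpha$ lies in the maximal subgroup containing $x^\omega$, and $x^{-\alpha}$ denotes its inverse there. In that case, $x^\omega$ and all finite powers of $x$ are prefixes and suffixes of $x^\alpha$. A \emph{power signature} consists of the multiplication and of powers, at least one of them infinite. An example is $\kappa=\{\_\cdot\_,\ \_^{\omega-1}\}$. Unless otherwise stated, $\sigma$ is a power signature, and $x^\lambda$ is a fixed infinite power in $\sigma$.

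A \emph{$\sigma$-equation} in a finite set $X$ of variables is a formal equality of $\sigma$-terms over $X\cup A$. The letters act as constants, which accounts for parameters evaluated in $\sigma$-words. \emph{Constraints} are given by a continuous homomorphism $\varphi$ from $F$ to a finite monoid $S$ and a map $\nu\colon X\to S$. A \emph{solution modulo $\V$} of a system is a map $\delta\colon X\to F$, extended to terms by fixing the letters, such that $\varphi\delta(x)=\nu(x)$ for $x\in X$ and $\delta(u)=_\V\delta(v)$ for each equation $u=v$. Allowing empty values is harmless, since the variables that take them may be erased.

The pseudovariety $\V$ is \emph{completely $\sigma$-reducible} if every finite system of $\sigma$-equations with a solution modulo $\V$ has one in $\sigma$-words. The signature is \emph{highly computable} if it is a recursively enumerable set of computable operations. In that case, $\V$ is \emph{completely $\sigma$-tame} if it is completely $\sigma$-reducible, recursively enumerable, and has decidable $\sigma$-word problem.

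We fix a locally finite pseudovariety $\W$. Thus $T=(\overline\Omega_A\W)^1$ is finite, and we let $\eta\colon F\to T$ be the projection. Note that $\eta(u)=1$ only if $u=1$. Refining the constraints, we always assume that $\eta$ factors through $\varphi$.

By the theorem of Pin and Weil \cite{PW}, the Mal'cev products $\pv K\malcev\V$, $\pv D\malcev\V$ and $\pv{LI}\malcev\V$ are defined, respectively, by the pseudoidentities
\begin{equation}\label{e:PW}
e^\omega f=e^\omega,\qquad fe^\omega=e^\omega,\qquad e^\omega fe^\omega=e^\omega,
\end{equation}
where $e$ and $f$ range over the nonempty pseudowords with $e=_\V f=_\V e^2$. We put
\[
\R_1=\LL_1=\W\vee\h,\qquad \R_{m+1}=\pv K\malcev\LL_m,\qquad \LL_{m+1}=\pv D\malcev\R_m,\qquad \R_\infty=\LL_\infty=\pv{LI}\malcev\R_1,
\]
and we agree that $\infty-1=\infty$. Thus $u=_{\R_1}v$ means that $\eta(u)=\eta(v)$ and $u=_\h v$.

By induction, $\R_m\vee\LL_m\subseteq\R_{m+1}\cap\LL_{m+1}$. All these pseudovarieties lie in $\R_\infty$, because $\pv K\malcev\R_\infty\subseteq\R_\infty$, and dually. Indeed, if $e=_{\R_1}f=_{\R_1}e^2$, then $g=e^\omega$ and $g'=e^\omega fe^\omega$ are the same idempotent modulo $\R_\infty$. So $\pv K\malcev\R_\infty$ satisfies $gg'=g$, that is, $g'=g$.

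We denote by $\iT(\W,\h)$ the family consisting of
\[
\R_m,\quad \LL_m,\quad \R_m\vee\LL_m\quad\text{and, if $\W=\Sl$, also}\quad \R_m\cap\LL_m\qquad(1\le m\le\infty).
\]
For $\W=\Sl$ one has the familiar equalities
\[
\R_2=\DRH,\qquad \R_2\cap\LL_2=\pv{DG}\cap\overline\h,\qquad \R_\infty=\DOH.
\]
To check them, note that the choice $e=(xy)^\omega$, $f=(yx)^\omega$ in \eqref{e:PW} gives the pseudoidentities defining $\pv{DRG}$, its dual, and $\pv{DO}$. The choice $e=(x_1\cdots x_n)^\omega$, $f=ew$, with $w=_\h1$, forces subgroups to lie in $\h$. The reverse inclusions hold because the maximal subgroups of the free profinite semigroups over $\DRH$ and $\DOH$ project injectively into the free pro-$\h$ group \cite[Proposition~5.1.2]{AW}. For $\W=\Sl$ and trivial $\h$, we obtain the Trotter--Weil hierarchy together with $\Sl$ and $\pv{DA}$ \cite{KW}.

Every statement below has a left-right dual, in which $\R_m$ and $\LL_m$ are exchanged.

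\section{Structural aspects of pseudowords modulo $\R_m$}\label{s:struct}

\subsection{Steps and paths}
Let $I$ be an ideal of $T$ with $1\notin I$. For $s\in T\setminus I$, an \emph{$s$-step} is a pseudoword $wa$, with $a\in A$, such that $s\eta(w)\notin I$ and $s\eta(wa)\in I$. A \emph{path} is a finite, possibly empty, product of steps. For $\W=\Sl$, paths play the role of the rankers used in \cite{KWa}. The next lemma is a profinite form of the connection between Mal'cev products and deterministic concatenation (see \cite{PST}).

\begin{lemma}\label{l:split}
Let $s\in T\setminus I$ and $u\in F$ satisfy $s\eta(u)\in I$. Then there is a unique factorization $u=wau'$ in which $wa$ is an $s$-step. If $2\le m\le\infty$ and $u=_{\R_m}v$, then the corresponding factorization of $v$ has the form $v=\tilde wav'$, with $w=_{\R_m}\tilde w$ and $u'=_{\R_m}v'$.
\end{lemma}
\begin{proof}
Existence is clear for words and follows in general by compactness. Let $\psi\colon F\to M^1$ be a continuous homomorphism that maps $A$ into a finite semigroup $M$, and through which $\eta$ factors. For a word $g$, let $\gamma(g)$ record $\psi(g)$ and, for each $s\notin I$ with $s\eta(g)\in I$, the triple $(\psi(w),a,\psi(g'))$, where $g=wag'$ and $wa$ is an $s$-step.

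The initial $s$-step of $g_1g_2$ is either that of $g_1$, or $g_1$ followed by the initial $s\eta(g_1)$-step of $g_2$. Hence $\gamma(g_1)$ and $\gamma(g_2)$ determine $\gamma(g_1g_2)$. So $\gamma$ is a homomorphism onto a finite monoid, and it extends continuously to $F$. Approximating $w$ and $u'$ by words, we see that the $s$-entry of $\gamma(wau')$ is $(\psi(w),a,\psi(u'))$ whenever $wa$ is an $s$-step. Letting $\psi$ vary, we obtain uniqueness.

For the second assertion, it suffices to show that $M\in\R_m$ implies $\gamma(A^+)\in\R_m$. Let $m$ be finite and $e=_{\LL_{m-1}}f=_{\LL_{m-1}}e^2$. Then $\psi(e^\omega f)=\psi(e^\omega)$, and $\eta(e^\omega f)=\eta(e^\omega)=\eta(e)$. If $s\eta(e)\notin I$, neither $\gamma(e^\omega f)$ nor $\gamma(e^\omega)$ has an $s$-entry. Otherwise, write $e=wae'$ with $wa$ an $s$-step. The two entries are
\[
(\psi(w),a,\psi(e'e^{\omega-1}f))\quad\text{and}\quad(\psi(w),a,\psi(e'e^{\omega-1})),
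\]
and they agree because $e^{\omega-1}=e^{\omega-1}e^\omega$. Thus $\gamma(e^\omega f)=\gamma(e^\omega)$, as required by \eqref{e:PW}. For $m=\infty$, take $e=_{\R_1}f=_{\R_1}e^2$ and replace $f$ by $fe^\omega$ in this computation.
\end{proof}

By uniqueness, a path $p$ may be cancelled on the left: $pu=pv$ implies $u=v$. Moreover, if $rt$ is an $s$-step and $t\ne1$, then equidivisibility shows that $t$ is an $s\eta(r)$-step. Hence every suffix of a path is a path.

\subsection{Long pseudowords}
Let $h(u)$ be the supremum of the $n\ge0$ such that $u$ has a factor $u_1\cdots u_n$ with all $\eta(u_i)\in I$. We call $u$ \emph{long} if $h(u)=\infty$, and \emph{short} otherwise. These notions are left-right symmetric. We have $h(u)=0$ if and only if $\eta(u)\notin I$. Since $I$ is an ideal and $F$ is equidivisible,
\[
h(u)+h(v)\le h(uv)\le h(u)+h(v)+1.
\]
In particular, factors and products of short pseudowords are short, and paths are short. A pseudoword is long if and only if, for every $n$, it begins with a product of $n$ $1$-steps. By Lemma~\ref{l:split} and its dual, being long is therefore invariant modulo $\R_m$ and modulo $\LL_m$, for $m\ge2$.

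We say that $u\ne1$ is \emph{full} if it is long with respect to the ideal generated by $\eta(u)$.

\begin{lemma}\label{l:full}
A full pseudoword $u$ is regular modulo $\R_\infty$. If $\eta(uw)\Jeq\eta(u)$, then $uw\Req u$ modulo $\R_\infty$.
\end{lemma}
\begin{proof}
Suppose first that $u=e$ is an idempotent of $F$. As $T$ is finite, there is $t$ with $\eta(ewt)=\eta(e)$. Then $f=(ewt)^\omega$ satisfies $f=_{\R_1}e$, and so $efe=_{\R_\infty}e$. Since $ew$ is a prefix of $efe$, we get $ew\Req e$ modulo $\R_\infty$.

In general, $u$ is a product of arbitrarily many factors whose images under $\eta$ are $\mathcal J$-equivalent to $\eta(u)$. By the pigeonhole principle in each finite quotient of $F$, and compactness, $u=peq$ for an idempotent $e$ with $\eta(e)\Jeq\eta(u)$. The first case and its dual give $uw\Req pe\Req u$ and $pe\Leq e$ modulo $\R_\infty$.
\end{proof}

The following is a version of the fact that $\pv K$-morphisms are injective on regular $\mathcal R$-classes, and $\pv{LI}$-morphisms on regular $\mathcal H$-classes.

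\begin{lemma}\label{l:glue}
Let $2\le m\le\infty$, let $u$ be full, and let $u=_{\R_1}v$. Suppose that $u\Req v$ modulo $\R_m$ and, if $m>2$, that $u\Leq v$ modulo $\LL_{m-1}$. Then $u=_{\R_m}v$.
\end{lemma}
\begin{proof}
Choose $t$ with $utu=_{\R_\infty}u$. Then $tu$ is idempotent modulo $\R_\infty$, and $utv=_{\R_m}v$ because $u\Req v$.

If $m=\infty$, then also $vtu=_{\R_\infty}v$. By \eqref{e:PW}, $tu\cdot tv\cdot tu=_{\R_\infty}tu$. Multiplying by $u$ on the left gives $v=_{\R_\infty}u$.

For finite $m$, we prove the lemma and its dual together by induction. We have $u=_{\LL_{m-1}}v$, by hypothesis if $m=2$, and by the dual statement for $m-1$ otherwise. Now \eqref{e:PW} gives $tu\cdot tv=_{\R_m}tu$. Multiplying by $u$ on the left gives $v=_{\R_m}u$.
\end{proof}

\section{Periodicity modulo $\R_m$}\label{s:per}

We keep the ideal $I$ fixed. A long pseudoword may be cut into successive $1$-steps, but these cuts depend on the starting point, as $(ab)^\omega$ and $b(ab)^\omega$ show. We therefore use all starting points at once.

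\begin{prop}\label{p:canon}
With each long pseudoword $u$ one may associate a sequence $(u_n)_{n\ge1}$ of paths, called its \emph{canonical factors}, with the following properties.
\begin{enumerate}
\item Each product $u_1\cdots u_n$ is a prefix of $u$, and $h(u_1\cdots u_n)$ tends to infinity.
\item Suppose that $pxu'=_{\R_m}qyv'$, where $2\le m\le\infty$, $p$ and $q$ are short, and $x$ and $y$ are long. Then there is an integer $d$ such that, for all sufficiently large $n$,
\[
x_n=_{\R_m}y_{n+d}\qquad\text{and}\qquad px_1\cdots x_n=_{\R_m}qy_1\cdots y_{n+d}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
Let $P(u)$ be the set of paths that are prefixes of $u$. By equidivisibility and left cancellation, $P(u)$ is totally ordered by the prefix relation, and $t\le t'$ means that $t'=tr$ for a unique path $r$. For $t\in P(u)$, write $u=t\bar u$. Since $\bar u$ is long, it begins with a unique $1$-step $r$, and we put $t^+=tr$.

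The map $t\mapsto t^+$ is monotone. Indeed, if $t\le t'$, then the factor between $t$ and $t'^+$ has image in $I$, so it begins with the $1$-step that follows $t$. Let
\[
C(u)=\{t^+: t\in P(u)\},\qquad c_0=1,\qquad c_{k+1}=c_k^+.
\]
As $h(c_k)\ge k$ and paths are short, the $c_k$ are cofinal in $P(u)$. Suppose that $c_k<t^+<c_{k+1}$. By monotonicity $t<c_k$, say $c_k=tr$. Then $t^+=c_kr'$, where $rr'$ is a $1$-step, and so $r'$ is an $\eta(r)$-step. By Lemma~\ref{l:split}, there are at most $|T|$ possibilities for $t^+$. Hence $C(u)$ has order type $\omega$. We define the $u_n$ by requiring $u_1\cdots u_n$ to be its $n$th element. Property $(a)$ is clear, and $(b)$ follows from the next two claims.

\emph{Claim 1. If $u=_{\R_m}v$ are long, then $u_n=_{\R_m}v_n$ for all $n$.}
Write $t\in P(u)$ as a product of steps with indices $s_1,\ldots,s_k$. By Lemma~\ref{l:split}, $v$ has a unique prefix $t^*$ that is a product of steps with the same indices, and corresponding steps are equal modulo $\R_m$. Suppose that $t$ is also a product of steps with indices $s'_1,\ldots,s'_l$. Applying the lemma to $t=_{\R_m}t^*$, we find that $t^*$ is a product of steps with these indices, followed by a remainder equal to $1$ modulo $\R_m$, hence empty. So $t^*$ depends only on $t$.

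If $tr\in P(u)$, it follows that $(tr)^*=t^*r'$ with $r'=_{\R_m}r$. By symmetry, $t\mapsto t^*$ is an order isomorphism from $P(u)$ onto $P(v)$. It commutes with $t\mapsto t^+$, so it maps $C(u)$ onto $C(v)$. The claim follows.

\emph{Claim 2. If $u=pxu'$, with $p$ short and $x$ long, then there is $d$ such that $u_n=x_{n+d}$ and $u_1\cdots u_n=px_1\cdots x_{n+d}$ for all large $n$.}
Choose $t_0\in P(u)$ with $h(t_0)>h(p)$. As $t_0$ is short and $x$ is long, equidivisibility gives $t_0=pt_1$ and $x=t_1\bar x$, where $t_1$ is a path and $\bar x$ is long. For the same reason, $P(\bar xu')=P(\bar x)$. Thus the elements of $P(u)$ from $t_0$ on are the $t_0r$, and those of $P(x)$ from $t_1$ on are the $t_1r$, with $r\in P(\bar x)$ in both cases. Both descriptions are compatible with $t\mapsto t^+$.

By monotonicity, an element of $C(u)$ greater than $t_0^+$ has the form $t^+$ with $t>t_0$, and similarly for $C(x)$ and $t_1$. So, up to finitely many elements, $C(u)$ and $C(x)$ consist of the $t_0r$ and the $t_1r$, respectively, with $r\in C(\bar x)$. The claim follows by left cancellation.
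\end{proof}

Now let $X$ be a finite set indexing a family of long pseudowords, and write $x_1,x_2,\ldots$ for the canonical factors of the one indexed by $x$. Given positive integers $N_x$ and $\ell$, put $f_x(n)=n$ for $n\le N_x$. For $n>N_x$, let $f_x(n)$ be the element of $\{N_x+1,\ldots,N_x+\ell\}$ congruent to $n$ modulo $\ell$. The sequence $(x_{f_x(n)})_n$ is ultimately periodic.

\begin{lemma}\label{l:pump}
Let $n_0$ be an integer. Suppose given a finite set of \emph{links} $(x,y,d,\V)$, where $x,y\in X$, $n_0+d\ge0$, $\V$ is one of the $\R_m$, and $x_n=_\V y_{n+d}$ for all $n>n_0$. Then $\ell$ and arbitrarily large $N_x$ may be chosen so that:
\begin{enumerate}
\item $\varphi(x_1\cdots x_{N_x})=\varphi(x_1\cdots x_{N_x+\ell})$ and $\eta(x_{N_x+1}\cdots x_{N_x+\ell})\in I$, for every $x\in X$;
\item $x_{f_x(n)}=_\V y_{f_y(n+d)}$, for every link $(x,y,d,\V)$ and every $n>n_0$.
\end{enumerate}
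\end{lemma}
\begin{proof}
Call a link $(x,y,d,\V)$ \emph{periodic} if $(x_n)_n$, or equivalently $(y_n)_n$, is ultimately periodic modulo $\V$. Let $k$ be a common period for all the periodic links.

Regard each non-periodic link as an edge from $x$ to $y$ of weight $d$, which may be traversed backwards with weight $-d$. Every closed walk has total weight zero. Indeed, the $\R_m$ form a chain, so the walk contains a link $(x,y,d,\V)$ whose pseudovariety is contained in those of all its other links. If the total weight is $D$, then $x_n=_\V x_{n+D}$ for all large $n$. As this link is not periodic, $D=0$. Hence there are integers $o_x$ such that $o_y=o_x+d$ for every non-periodic link.

Infinitely many multiples $N$ of $k$ give the same tuple $(\varphi(x_1\cdots x_{N+o_x}))_{x\in X}$. Take two of them, $N$ and $N+\ell$, and put $N_x=N+o_x$. We choose $N$ so large that the $N_x$ exceed $n_0$ and the thresholds of periodicity of all the periodic links. We then choose $\ell$ so large that $(a)$ holds, which is possible by Proposition~\ref{p:canon}$(a)$.

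For a non-periodic link we have $f_y(n+d)=f_x(n)+d$, and $f_x(n)>n_0$ whenever $n>n_0$. This gives $(b)$. For a periodic link, $k$ divides $\ell$, and so $x_{f_x(n)}=_\V x_n=_\V y_{n+d}=_\V y_{f_y(n+d)}$.
\end{proof}

\section{Equality modulo the intersection levels}\label{s:inter}

In this section, $\W=\Sl$ and $2\le m<\infty$. We identify $\eta$ with the content function. Both $\R_m$ and $\LL_m$ contain $\pv J$, and the full pseudowords are those that are idempotent modulo $\pv J$.

We use Almeida's description of pseudowords modulo $\pv J$ \cite[Sections~8.1 and~8.2]{livro}. Every nonempty pseudoword is a product $e_1\cdots e_k$ of letters and full pseudowords, in which the content of a full factor never contains that of an adjacent factor. The number $k$, the contents $B_i=c(e_i)$, and the set of indices $i$ for which $e_i$ is full depend only on the value of the product modulo $\pv J$.

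\begin{lemma}\label{l:inv}
Let $Z\subseteq F\setminus\{1\}$ be a class of the relation $=_{\pv J}$, and let $f$ be a continuous map from $Z$ to a profinite space. If $f$ is constant on the classes of $=_{\R_m}$ and on those of $=_{\LL_m}$, then it is constant on the classes of $=_{\R_m\cap\LL_m}$.
\end{lemma}
\begin{proof}
We may assume that $f$ is the characteristic function of $Y\cap Z$, with $Y$ clopen in $F$. Write $Z$ as the intersection of a decreasing sequence of clopen sets $Z_n\subseteq F\setminus\{1\}$ that are unions of classes modulo $\pv J$. Consider the pairs in $Y\times(F\setminus Y)$ whose components are equal modulo $\R_m$ or modulo $\LL_m$. They form a closed set that misses $Z\times F$. By compactness, it misses $Z_n\times F$ for some $n$.

The clopen set $Y\cap Z_n$ is then a union of classes modulo $\R_m$, and also modulo $\LL_m$. So the syntactic semigroup of the corresponding language lies in $\R_m\cap\LL_m$, and $Y\cap Z_n$ is a union of classes modulo $\R_m\cap\LL_m$.
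\end{proof}

\begin{prop}\label{p:perm}
We have $u=_{\R_m\cap\LL_m}v$ if and only if there is $w\in F$ such that $u=_{\R_m}w=_{\LL_m}v$.
\end{prop}
\begin{proof}
The condition is clearly sufficient. We prove its necessity by induction on $m$, and we may assume $u\ne1$. Let $Z$ be the class of $u$ and $v$ modulo $\pv J$, with $k$ and the $B_i$ as above. Call $i$ a \emph{full index} if $e_i$ is full. Put $C_i=B_i\cap B_{i+1}$ if $i$ and $i+1$ are both full indices, and $C_i=\emptyset$ otherwise, for $0\le i\le k$.

Let $z=e_1\cdots e_k\in Z$. Whenever $i$ and $i+1$ are full indices, detach the longest suffix of $e_i$ and the longest prefix of $e_{i+1}$ over $C_i$, and call their product $\tau_i(z)$. For the other $i$, let $\tau_i(z)=1$. We obtain
\[
z=\pi_1(z)\,\tau_1(z)\,\pi_2(z)\cdots\tau_{k-1}(z)\,\pi_k(z),\qquad \tau_i(z)\in F_{C_i}.
\]
If $i$ is not a full index, then $\pi_i(z)$ is the letter $e_i$. If $i$ is a full index, then $\pi_i(z)$ is full of content $B_i$, because the detached factors have smaller content. In the latter case, neither the first letter of $\pi_{i+1}(z)$ nor the last letter of $\pi_{i-1}(z)$ lies in $B_i$.

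The \emph{left blocks} $\pi_i(z)\tau_i(z)$ are therefore found from left to right, by removing at each stage either the first letter or the longest prefix over $B_i$. Within a left block, $\tau_i(z)$ is the longest suffix over $C_i$. So the listed properties determine the factorization. They are closed conditions, and hence the maps $\pi_i$ and $\tau_i$ are continuous on $Z$.

Apply Lemma~\ref{l:split} to the ideals $\{B: B\not\subseteq B_i\}$ and $\{B:B\ne\emptyset\}$. It shows that elements of $Z$ that are equal modulo $\R_m$ have left blocks that are equal modulo $\R_m$. The dual statement holds for the \emph{right blocks} $\tau_{i-1}(z)\pi_i(z)$.

Write $u_i=\pi_i(u)$, $s_i=\tau_i(u)$, $v_i=\pi_i(v)$ and $t_i=\tau_i(v)$. We shall find $r_i\in F_{C_i}$ and, for each full index $i$, a pseudoword $w_i$ of content $B_i$, with prefix $u_i$ and suffix $v_i$, such that
\begin{equation}\label{e:blocks}
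w_ir_i=_{\LL_{m-1}}u_is_i\qquad\text{and}\qquad r_{i-1}w_i=_{\R_{m-1}}t_{i-1}v_i.
\end{equation}
This is enough. By Lemmas~\ref{l:full} and~\ref{l:glue} and their duals, the equalities \eqref{e:blocks} then hold modulo $\R_m$ and $\LL_m$, respectively. Putting $w_i=u_i=v_i$ for the other indices, we may take $w=w_1r_1w_2\cdots r_{k-1}w_k$.

Suppose that $m=2$. Let $z\mapsto[z]$ be the projection onto the free pro-$\h$ group $G$ on $A$. The image $G_i$ of $F_{C_i}$ is a closed subgroup of $G$. The profinite group $G_0\times\cdots\times G_k$ acts on $G^k$, the element $(b_i)_i$ sending $(g_i)_i$ to $(b_{i-1}g_ib_i^{-1})_i$. The orbit space is profinite. For $z\in Z$, the tuples of images of the left blocks and of the right blocks lie in the same orbit, as we see by taking $b_i=[\tau_i(z)]$. This orbit is therefore invariant modulo $\R_2$ and modulo $\LL_2$. By Lemma~\ref{l:inv}, it is the same for $u$ and $v$. So there are $r_i\in F_{C_i}$ with
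\[
[t_{i-1}v_i]=[r_{i-1}]\,[u_is_i]\,[r_i]^{-1}.
\]
Then $w_i=u_is_ir_i^{\omega-1}v_i^\omega$ satisfies \eqref{e:blocks}.

Suppose that $m\ge3$, and let $z=_{\R_m}z'$ in $Z$. Their left blocks are equal modulo $\LL_{m-1}$. By the dual of Lemma~\ref{l:split}, we get $\pi_i(z)=_{\LL_{m-1}}\pi_i(z')$ and $\tau_i(z)=_{\LL_{m-1}}\tau_i(z')$. For a full index $i$, Lemma~\ref{l:full} and the equality of the left blocks also give $\pi_i(z)\Req\pi_i(z')$ modulo $\R_m$. So $\pi_i(z)=_{\R_m}\pi_i(z')$, by Lemma~\ref{l:glue}.

Thus the value of $\pi_i$ modulo $\R_{m-1}\vee\LL_{m-1}$ and that of $\tau_i$ modulo $\R_{m-1}\cap\LL_{m-1}$ are invariant modulo $\R_m$. Dually, they are invariant modulo $\LL_m$. By Lemma~\ref{l:inv}, they agree for $u$ and $v$. The induction hypothesis provides $r_i$ with $t_i=_{\R_{m-1}}r_i=_{\LL_{m-1}}s_i$, and necessarily $r_i\in F_{C_i}$. Put $w_i=u_i^\omega v_i$. Lemma~\ref{l:full} implies $u_i^{\omega+1}=_{\R_\infty}u_i$, so that $w_i$, $u_i$ and $v_i$ are equal modulo $\R_{m-1}\vee\LL_{m-1}$. This gives \eqref{e:blocks}.
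\end{proof}

\section{Some simplifications concerning reducibility}\label{s:simp}

We return to an arbitrary locally finite $\W$. A \emph{mixed system} consists of a finite set $X$ of variables with constraints $(\varphi,\nu)$, together with:
\begin{itemize}
\item finitely many $\sigma$-equations, to be solved modulo $\h$;
\item finitely many \emph{labelled equations} $u=v$, with $u,v\in(X\cup A)^*$, each to be solved modulo its own label, which is some $\R_m$ or $\LL_m$ with $2\le m\le\infty$.
\end{itemize}
If $\delta$ satisfies the constraints and $t$ is a term, then $\eta\delta(t)$ does not depend on $\delta$. We call it the \emph{value} of $t$. In a system that has a solution, both sides of a labelled equation have the same value, which we call the value of the equation.

A system $\iS'$ is a \emph{reduction} of a system $\iS$ if there is a substitution $\theta$, replacing the variables of $\iS$ by $\sigma$-terms in the letters and the variables of $\iS'$, such that $\varepsilon\theta$ is a solution of $\iS$ for every solution $\varepsilon$ of $\iS'$. Reductions compose. If $\varepsilon$ is a solution in $\sigma$-words, then so is $\varepsilon\theta$.

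Powers are removed below by a variant of the argument given for $\_^{\omega-1}$ in \cite{ACZ,AB}.

\begin{prop}\label{p:mixed}
Let $\V\in\iT(\W,\h)$. A finite system of $\sigma$-equations that has a solution modulo $\V$ admits a reduction which is a mixed system with a solution.
\end{prop}
\begin{proof}
Let $\delta$ be a solution. We regard finite powers as products. For each compound subterm $t$ of the system, introduce a variable $y_t$ with constraint $\varphi\delta(t)$, and let $y_t=t$ for $t\in X\cup A$. Modulo $\V$, impose $y_{tt'}=y_ty_{t'}$ for each product, and $y_u=y_v$ for each original equation $u=v$. For each infinite power $t^\alpha$, introduce a further variable $e$ with constraint $\varphi\delta(t)^\omega$, and impose
\[
e^2=e,\quad ey_t=y_te,\quad y_{t^\alpha}=e\,y_{t^\alpha}\,e\ \text{ modulo }\V,\qquad\quad y_{t^\alpha}=y_t^\alpha\ \text{ modulo }\h.
\]
The map $\delta$ extends to a solution in the obvious way.

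Conversely, let $\varepsilon$ be a solution of the new system, and put $g=\varepsilon(y_t)$ and $y=\varepsilon(y_{t^\alpha})$. We claim that $y=_\V g^\alpha$. The constraints make this trivial if $g=1$, so assume $g\neq1$. The pseudowords $\varepsilon(e)$ and $g^\omega$ are equal modulo $\R_1$, and they are commuting idempotents modulo $\V$. Since $\V\subseteq\R_\infty$, the last pseudoidentity in \eqref{e:PW} shows that each of them equals their product modulo $\V$. Hence $y=_\V g^\omega yg^\omega$. Now $g^\alpha$ and $g^\omega yg^\omega$ are equal modulo $\R_1$. By Lemma~\ref{l:full} and its dual, they are $\mathcal H$-equivalent modulo $\R_\infty$. Lemma~\ref{l:glue} proves the claim. By induction on subterms, $\varepsilon(y_t)=_\V\varepsilon(t)$, so $\varepsilon$ solves the original system.

It remains to deal with the word equations $u=v$ modulo $\V$. If $\V=\R_1$, it suffices to impose them modulo $\h$, as the constraints ensure equality modulo $\W$. If $\V=\R_m\vee\LL_m$, we impose each of them twice, with labels $\R_m$ and $\LL_m$. If $\V=\R_m\cap\LL_m$ with $2\le m<\infty$, we take a new variable $z$ and impose $u=z$ with label $\R_m$ and $z=v$ with label $\LL_m$. Proposition~\ref{p:perm} provides a pseudoword for $z$, and hence its constraint.
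\end{proof}

\section{Complete $\sigma$-reducibility of the hierarchies}\label{s:main}

We begin with the easy direction, which is a two-sided version of an argument in \cite{AB}.

\begin{prop}\label{p:conv}
Let $\W$ be aperiodic and $\V\in\iT(\W,\h)$. If $\V$ is completely $\sigma$-reducible, then so is $\h$.
\end{prop}
\begin{proof}
Let $\delta$ solve the equations $u_i=v_i$ modulo $\h$. Take a new variable $z$, and let $\delta(z)$ be an idempotent in the minimal ideal of $\overline\Omega_A\pv S$. Then $\delta(zu_iz)$ and $\delta(zv_iz)$ are full and lie in the same subgroup of $F$. They are equal modulo $\h$ and, by aperiodicity, modulo $\W$. By Lemma~\ref{l:glue}, $\delta$ solves the equations $zu_iz=zv_iz$ modulo $\R_\infty$, and so modulo $\V$. Conversely, since $\h\subseteq\V$, any solution of these equations modulo $\V$ solves the original ones modulo $\h$.
\end{proof}

The other direction rests on the following result, in which nothing is assumed about $\h$.

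\begin{theorem}\label{t:red}
Every mixed system that has a solution admits a reduction that has a solution and no labelled equations.
\end{theorem}

Let $\delta$ be a solution of a mixed system $\iS$. Let $U$ be the set of elements of $T$ that are factors of the value of some labelled equation. We argue by induction on $|U|$.

\subsection{Induction basis}
If $U\subseteq\{1\}$, the constraints force both sides of every labelled equation to be empty. These equations may be deleted.

Otherwise, let $J\ne\{1\}$ be a $\mathcal J$-class that is minimal among those contained in $U$, and let $I$ be the ideal it generates. Then $I\cap U=J$. Steps and long pseudowords now refer to this ideal. We shall find a reduction with a solution whose labelled equations have values in $U\setminus J$. Since $U\setminus J$ is closed under taking factors, this will complete the induction.

Call a labelled equation $u=v$ \emph{long} if $\delta(u)$, or equivalently $\delta(v)$, is long, and \emph{short} otherwise. A long equation has value in $J$.

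\subsection{Case 1: there are long equations}
We remove all of them at once. Let $X_0$ be the set of variables $x$ such that $x$ occurs in a labelled equation and $\delta(x)$ is long. These variables do not occur in short equations, and each side of a long equation contains one of them.

For a long equation with label $\R_m$, define its \emph{left label} to be $\R_m$ and, if $m>2$, its \emph{right label} to be $\LL_{m-1}$. Dually, a long equation with label $\LL_m$ has right label $\LL_m$ and, if $m>2$, left label $\R_{m-1}$. The solution $\delta$ satisfies the equation modulo its left and right labels.

Let $u=v$ be a long equation that has a left label $\V$. Write $u=pxu'$ and $v=qyv'$, where $x,y\in X_0$ and no variable of $X_0$ occurs in $p$ or $q$. Proposition~\ref{p:canon} gives $d$ and $n_0$ such that $n_0+d\ge0$ and
\begin{equation}\label{e:links}
\begin{aligned}
\delta(p)\,\delta(x)_1\cdots\delta(x)_{n_0}&=_\V\delta(q)\,\delta(y)_1\cdots\delta(y)_{n_0+d},\\
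\delta(x)_n&=_\V\delta(y)_{n+d}\qquad(n>n_0).
\end{aligned}
\end{equation}
We may use the same $n_0$ for all the equations. Apply Lemma~\ref{l:pump} to the family $(\delta(x))_{x\in X_0}$ and the links $(x,y,d,\V)$ thus obtained, taking every $N_x$ larger than $n_0$ and than all the numbers $n_0+d$.

For $x\in X_0$, introduce variables $x^{(1)},\ldots,x^{(N_x+\ell)}$, and put
\[
\delta'(x^{(n)})=\delta(x)_n,\qquad P_x=x^{(1)}\cdots x^{(N_x)},\qquad Z_x=x^{(N_x+1)}\cdots x^{(N_x+\ell)}.
\]
The dual construction, applied to the right labels, gives further variables, their images under $\delta'$, and words $\bar P_x$ and $\bar Z_x$ in them. The prefix $\delta'(P_x)$ and the suffix $\delta'(\bar P_x)$ of $\delta(x)$ are short, while $\delta(x)$ is long. By equidivisibility,
\[
\delta(x)=\delta'(P_x)\,w_x\,\delta'(\bar P_x)
\]
for some $w_x\in F$. Take one more variable $x'$ and put
\[
\theta(x)=P_xZ_x^\lambda\,x'\,\bar Z_x^\lambda\bar P_x,\qquad \delta'(x')=\delta'(Z_x)^{-\lambda}\,w_x\,\delta'(\bar Z_x)^{-\lambda}.
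\]
For $x\notin X_0$, let $\theta(x)=x$ and $\delta'(x)=\delta(x)$. For $x\in X_0$ we have
\[
\delta'\theta(x)=\delta'(P_x)\,\delta'(Z_x)^\omega\,w_x\,\delta'(\bar Z_x)^\omega\,\delta'(\bar P_x).
\]
So, by Lemma~\ref{l:pump}$(a)$ and its dual,
\begin{equation}\label{e:same}
\delta'\theta(x)=_\h\delta(x)\qquad\text{and}\qquad\varphi\delta'\theta(x)=\varphi\delta(x)\qquad(x\in X).
\end{equation}

Let $\iS'$ be the system with constraints $\varphi\delta'$ and the following equations:
\begin{itemize}
\item the short labelled equations of $\iS$;
\item the equation $\theta(u)=\theta(v)$ modulo $\h$, whenever $u=v$ is a long equation of $\iS$ or one of its equations modulo $\h$;
\item for each long equation with a left label $\V$, the equations with label $\V$
\begin{equation}\label{e:new}
\begin{aligned}
p\,x^{(1)}\cdots x^{(n_0)}&=q\,y^{(1)}\cdots y^{(n_0+d)},\\
x^{(f_x(n))}&=y^{(f_y(n+d))}\qquad(n>n_0);
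\end{aligned}
\end{equation}
\item the dual equations, for each long equation with a right label.
\end{itemize}
Only finitely many distinct equations appear in \eqref{e:new}. By \eqref{e:links}, \eqref{e:same} and Lemma~\ref{l:pump}$(b)$, the map $\delta'$ is a solution of $\iS'$. All labelled equations of $\iS'$ are short with respect to $\delta'$. Their values lie in $U$, being factors of values of labelled equations of $\iS$.

\begin{lemma}\label{l:sound}
If $\varepsilon$ is a solution of $\iS'$, then $\varepsilon\theta$ is a solution of $\iS$.
\end{lemma}
\begin{proof}
The constraints hold by \eqref{e:same}. The short equations and the equations modulo $\h$ hold by construction. Let $u=v$ be a long equation, and put $\tilde u=\varepsilon\theta(u)$ and $\tilde v=\varepsilon\theta(v)$. Then $\eta(\tilde u)=\eta(\tilde v)\in J$ and $\tilde u=_\h\tilde v$. Each $Z_x$ has value in $I$, so $\tilde u$ and $\tilde v$ are long, and hence full.

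Suppose that the equation has a left label $\V$. Multiplying the equations \eqref{e:new}, we obtain, for all $n\ge n_0$,
\[
\varepsilon\bigl(p\,x^{(f_x(1))}\cdots x^{(f_x(n))}\bigr)=_\V\varepsilon\bigl(q\,y^{(f_y(1))}\cdots y^{(f_y(n+d))}\bigr).
\]
The right-hand side is a prefix of $\varepsilon(qP_yZ_y^\lambda)$, and so of $\tilde v$. Taking $n=N_x+k\ell$, we see that $\varepsilon(pP_xZ_x^k)$ is a prefix of $\tilde v$ modulo $\V$, for every $k$. By compactness, so is $g=\varepsilon(pP_xZ_x^\omega)$.

On the other hand, $g$ is a long prefix of $\tilde u$, so it is full and $\eta(g)\in J$. By Lemma~\ref{l:full}, $g\Req\tilde u$ modulo $\V$. Hence $\tilde u$ is a prefix of $\tilde v$ modulo $\V$. By symmetry, $\tilde u\Req\tilde v$ modulo $\V$.

Dually, $\tilde u\Leq\tilde v$ modulo the right label, if there is one. Lemma~\ref{l:glue}, or its dual, now shows that $\tilde u$ and $\tilde v$ are equal modulo the label of the equation.
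\end{proof}

Thus $\iS'$ is a reduction of $\iS$ to which the next case applies.

\subsection{Case 2: all labelled equations are short}
We argue by induction on the sum of the integers $h(\delta(u))$ over the labelled equations $u=v$. If the sum is zero, all their values lie in $U\setminus J$, as desired.

Otherwise, some labelled equation $u=v$ has value in $J$. By duality, we may assume that its label is $\R_m$. Lemma~\ref{l:split} gives
\[
\delta(u)=w_0aw_1,\qquad\delta(v)=\tilde w_0a\tilde w_1,\qquad w_0=_{\R_m}\tilde w_0,\qquad w_1=_{\R_m}\tilde w_1,
\]
where $w_0a$ and $\tilde w_0a$ are $1$-steps. Let $px$, with $x\in X\cup A$, be the shortest prefix of the word $u$ whose value lies in $I$. By uniqueness in Lemma~\ref{l:split}, either $x$ is the letter $a$, or it is a variable and $\delta(x)=z'az''$ with $\delta(p)z'=w_0$.

In the latter case, substitute $x'ax''$ for $x$ throughout the system, where $x'$ and $x''$ are new variables. Extend $\delta$ by $\delta(x')=z'$ and $\delta(x'')=z''$, and constrain the new variables accordingly. This is a reduction, and it does not change the image under $\delta$ of either side of any equation. Then do the same for $v$.

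The equation now reads $u_0au_1=v_0av_1$, with $\delta(u_i)=w_i$ and $\delta(v_i)=\tilde w_i$. Replace it by $u_0=v_0$ and $u_1=v_1$, both with label $\R_m$. This is again a reduction, $\delta$ remains a solution, and the new values lie in $U$. Since $h(w_0)=0$ and $h(w_1)<h(\delta(u))$, the sum has decreased. This completes the proof of Theorem~\ref{t:red}.

\subsection{The main theorem and its consequences}

\begin{theorem}\label{t:main}
Let $\sigma$ be a power signature, $\h$ a pseudovariety of groups, $\W$ a locally finite pseudovariety, and $\V\in\iT(\W,\h)$. If $\h$ is completely $\sigma$-reducible, then so is $\V$. If $\W$ is aperiodic, the converse also holds.

In particular, each of $\DRH$, $\pv{DG}\cap\overline\h$ and $\DOH$ is completely $\sigma$-reducible if and only if $\h$ is.
\end{theorem}
\begin{proof}
By Proposition~\ref{p:mixed} and Theorem~\ref{t:red}, a system with a solution modulo $\V$ has a reduction that is a solvable system of $\sigma$-equations modulo $\h$. A solution of the latter in $\sigma$-words yields one of the former. The converse is Proposition~\ref{p:conv}.
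\end{proof}

The same reduction transfers decidability, even when $\h$ is not reducible. Recall that $\W$ is \emph{order-computable} if the finite semigroup $\overline\Omega_A\W$ can be computed from $A$.

\begin{theorem}\label{t:dec}
Let $\sigma$ be a highly computable power signature, let $\W$ be order-computable, and let $\V\in\iT(\W,\h)$. If it is decidable whether a finite system of $\sigma$-equations with constraints has a solution modulo $\h$, then the same problem is decidable modulo $\V$. If $\h$ is completely $\sigma$-tame, then so is $\V$.
\end{theorem}
\begin{proof}
Assume that the problem is decidable modulo $\h$. Then $\h$ is decidable, since a finite group belongs to $\h$ if and only if $x=y$ has no solution modulo $\h$ under distinct constraints in that group. Joins, intersections and Mal'cev products preserve recursive enumerability, so $\V$ is recursively enumerable.

By compactness, a system has no solution modulo $\V$ if and only if there are $M\in\V$ and a map $A\to M$ with the following property: no assignment of the variables in the image of $F$ in $S\times M^1$ satisfies the constraints in the first coordinate and the equations in the second. Thus unsolvability is semidecidable.

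For solvability, note that each reduction in Proposition~\ref{p:mixed} and Theorem~\ref{t:red} is specified by finitely many terms, integers and elements of $S$. Apart from its syntactic form, the proof that it is a reduction uses only conditions that can be checked in $S$ and $T$:
\begin{itemize}
\item the new constraints give the prescribed images under $\varphi$ to the substituted terms, and to the variables that stand for subterms or their $\omega$-powers;
\item both sides of each removed equation have the same value, which is $1$ in the induction basis;
\item in Case~1, the values of the removed equations lie in $J$, and those of the $Z_x$ and $\bar Z_x$ lie in the ideal generated by $J$.
\end{itemize}
We may therefore enumerate all finite sequences of such reductions that end with a system modulo $\h$, and test that system. Some test succeeds if and only if the given system is solvable. This proves the first assertion.

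If $\h$ is completely $\sigma$-tame, then the problem is decidable modulo $\h$: enumerate the candidate solutions in $\sigma$-words, and run the above test for unsolvability in parallel. So it is decidable modulo $\V$. The $\sigma$-word problem for $\V$ is the special case of an equation without variables, and Theorem~\ref{t:main} supplies reducibility.
\end{proof}

Taking $\h$ to be trivial, we obtain the following.

\begin{cor}
The pseudovariety $\pv{DA}$ and all the corners, joins and intersections of the Trotter--Weil hierarchy are completely $\kappa$-tame. So are $\pv K\malcev\W$, $\pv D\malcev\W$ and $\pv{LI}\malcev\W$, whenever $\W$ is generated by a finite semigroup.
\end{cor}

The pseudovariety $\pv{Ab}$ is completely $\kappa$-tame \cite{AD}. Alibabaei \cite{Ali} proved that every decidable pseudovariety of abelian groups is completely tame for a signature obtained by adding to $\kappa$ the powers $x^{p^{\omega-1}}$, for a suitable set of primes $p$. This is a power signature, so Theorem~\ref{t:dec} applies.

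\begin{cor}
The pseudovarieties $\pv{DO}\cap\overline{\pv{Ab}}$ and $\pv{DG}\cap\overline{\pv{Ab}}$ are completely $\kappa$-tame. For every decidable pseudovariety $\h$ of abelian groups, all members of $\iT(\Sl,\h)$, including $\DRH$ and $\DOH$, are completely tame.
\end{cor}

\subsection{Limits of the result}
An infinite power is needed in Theorem~\ref{t:main}, as $x^2=x$ has no solution in nonempty words modulo $\R$. Nor does the theorem extend to all signatures containing $\kappa$. The trivial pseudovariety of groups is completely reducible for every signature, whereas we have the following.

\begin{prop}
There is a binary implicit operation $t$ such that no pseudovariety containing $\pv K$ is completely reducible for the signature $\kappa\cup\{t\}$. This applies in particular to $\R$ and to $\pv{DA}$.
\end{prop}
\begin{proof}
Let $A=\{a,b\}$, and let $t\in F$ be an accumulation point of the finite prefixes of
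\[
s=ab^{1!}ab^{2!}ab^{3!}\cdots.
\]
The equation $ax=t(a,b)$ has a solution in $F$. The finite prefixes of an infinite pseudoword define a right-infinite word, which is invariant modulo $\pv K$. For any solution modulo $\pv K$, this word is $s'=b^{1!}ab^{2!}ab^{3!}\cdots$.

The right-infinite word of an infinite $(\kappa\cup\{t\})$-word is either ultimately periodic or of the form $u\,g(s)$, with $u\in A^*$ and $g$ an endomorphism of $A^+$. This follows by induction on terms. Products and $(\omega-1)$-powers present no difficulty. If $w_1$ and $w_2$ are both finite, then $t(w_1,w_2)$ gives $g(s)$, where $g(a)=w_1$ and $g(b)=w_2$. Otherwise, it gives the same right-infinite word as its prefix $w_1w_2$.

Clearly $s'$ is not ultimately periodic. Suppose that $s'=u\,g(s)$. In $s'$, the gaps between consecutive occurrences of $a$ tend to infinity. This forces $g(b)=b^k$ and $g(a)=b^iab^j$ for some $i,j,k$. Let $r$ be the number of occurrences of $a$ in $u$. Comparing the gaps after the $(r+n)$th occurrence of $a$, we get $k\cdot n!+i+j=(n+r+1)!$ for all $n\ge1$, which is impossible.
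\end{proof}

Our arguments do not settle the case of $\R_m\cap\LL_m$ for general $\W$, nor that of $\pv{DS}\cap\overline\h$ for nontrivial $\h$.

\end{document}
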